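\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\norm}{Norm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
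\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

\title[Perfect powers represented by binary cubics]{Perfect powers represented by irreducible binary cubics over number fields: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an irreducible binary cubic form over the ring of integers of a number field. Assuming two standard conjectures of the Langlands programme, \c Turca\c s bounded the prime exponent $l$ in the equation $F(x,y)=z^l$, provided that an associated Thue--Mahler equation is insoluble and that a local condition holds at one prime. We give a short proof of this theorem and of its companion for totally real fields. The proof does without Merel's theorem, effective forms of Chebotarev's theorem, the covariants of cubic forms and the parametrization of $2$-congruent elliptic curves.
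\end{abstract}

\maketitle

\section{Introduction}

Bennett and Dahmen \cite{BD} discovered that the exponent in the generalized superelliptic equation $F(x,y)=z^l$, where $F$ is an irreducible binary cubic over $\Z$ and $x,y$ are coprime, is bounded as soon as a certain Thue--Mahler equation has no solutions. \c Turca\c s \cite{Tu} carried this result over to arbitrary number fields. His theorem assumes two conjectures that \c Seng\"un and Siksek \cite{SS} had used for the Fermat equation. Both are stated in full in Section \ref{sec:eigen}.

\begin{itemize}
\item Conjecture \ref{conj:Serre} is the weight $2$ case of Serre's modularity conjecture.
\item Conjecture \ref{conj:ES} attaches an elliptic curve or a fake elliptic curve to a weight $2$ newform with integer eigenvalues.
\end{itemize}

The aim of this paper is to give a simpler proof of \c Turca\c s's theorem.

Let $K$ be a number field with ring of integers $\cO_K$, class number $h$ and absolute Galois group $G_K$. A prime $\fp$ of $K$ has residue field $\F_\fp$ and norm $\N\fp$. The letter $l$ always denotes a rational prime, and ``almost all'' means all but finitely many. Let $\cH_K$ be empty if $h=1$, and otherwise let it consist of one odd prime ideal of least norm from each ideal class. For a binary cubic form $F\in\cO_K[x,y]$, irreducible over $K$ and of discriminant $\Delta_F$, put
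\[
S=S_F=\cH_K\cup\{\fp : \fp\mid 2\Delta_F\}.
\]
(In \cite{Tu} this set also contains the real places, which changes none of the statements.) We are concerned with the Thue--Mahler equation
\begin{equation}\label{TM}
F(x,y)\in\cO_{K,S}^{*},\qquad x,y\in\cO_K,
\end{equation}
and the superelliptic equation
\begin{equation}\label{SE}
F(x,y)=z^l,\qquad x,y,z\in\cO_K,\quad \gcd(x,y,z)\text{ supported on }S.
\end{equation}

\begin{thm}\label{main}
Assume Conjectures \ref{conj:Serre} and \ref{conj:ES} for $K$. Suppose that $v_\fq(\Delta_F)=1$ for some prime $\fq\nmid 2$, and that \eqref{TM} is insoluble. Then there is a constant $A_F$ such that, for every prime $l>A_F$, equation \eqref{SE} has no solution with $\fq\nmid z$.
\end{thm}

This is \cite[Theorem 1.1]{Tu}, except that we allow $\fq$ to divide the leading coefficient of $F$. The same method gives \cite[Theorem 1.2]{Tu}, without the assumption made there that $K/\Q$ is Galois.

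\begin{thm}\label{real}
Let $K$ be totally real and assume Conjecture \ref{conj:ES} for $K$. If \eqref{TM} is insoluble, then there is a constant $A_F$ such that \eqref{SE} has no solution for any prime $l>A_F$.
\end{thm}

The proof turns on a parity. At a prime $\fp\notin S$, the trace of Frobenius of the Frey curve is even exactly when $F$ has a zero modulo $\fp$, whatever the solution may be. If there are solutions for infinitely many $l$, then along a subsequence these traces stabilize to the eigenvalues of a single eigenform, which inherits the parities. The parities force the $2$-division cubic of the corresponding elliptic curve to define the same field as $F$, and this produces a solution of \eqref{TM}. The argument gives no value for $A_F$, and none is asserted in the theorems of \cite{Tu}.

\medskip

\noindent\textbf{Remark.} Proofs of the $abc$ conjecture have recently been announced; see \cite[Section 1.3]{Ch} and, for number fields, \cite[Section 5]{H10}. By a standard height argument, the $abc$ inequality over the splitting field of $F$ implies both theorems, with no modularity conjecture. That deduction moves the whole difficulty into a much stronger statement, and we make no use of it.

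\subsection{Differences from the earlier proof}
The outline, which leads from a Frey curve to an eigenform, then to an elliptic curve and finally to \eqref{TM}, is that of \cite{BD} and \cite{Tu}. The use of the prime $\fq$ comes from the same papers, and the exclusion of fake elliptic curves by inertia comes from \cite{SS}. We simplify four steps.

\begin{enumerate}
\item In \cite{Tu}, the $2$-torsion of the final elliptic curve is identified by an effective Chebotarev theorem, deduced from bounds of Lagarias--Montgomery--Odlyzko and of Sardari. The curve is then placed in the Frey family by the parametrization of $2$-congruent curves (\cite[Proposition 6.2]{BD}; see also \cite{RS}). We use only the qualitative density theorem and the classical fact that two generators of a cubic extension differ by a fractional linear transformation.

\item Irreducibility is obtained in \cite{Tu} from \cite[Proposition 6.1]{SS}, which depends on Merel's uniform boundedness theorem. We keep the isogeny character computation of \cite{SS}, which follows Momose \cite{Mo} and David \cite{Da}. But a prime modulo which $F$ has no zero is a prime of good reduction for all the Frey curves at once, so a trivial point count replaces Merel's theorem. Auxiliary primes of good reduction are used similarly in \cite{FSirr}.

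\item One lemma on the Hecke ring replaces both the Ash--Stevens lifting lemma and the separate proof that the lift is rational. It combines Serre's idea of letting $l$ vary (\cite[\S4.6]{Se87}; see also \cite[Theorem 4.4]{Ri}) with Mazur's use of the boundedness of traces (see \cite[Section 7]{SS}).

\item Our Frey curve is that of \cite{BD} up to a quadratic twist. We obtain it by moving $(x:y)$ to infinity, after which its reduction can be read off with no Hessian, syzygy or resultant.
\end{enumerate}

No result proved in \cite{BD} or \cite{Tu} is used below.

\section{Eigenforms over number fields and the two conjectures}\label{sec:eigen}

We follow the conventions of \cite[Section 2]{Tu} and \cite[Section 2]{SS}. Let $Y_0(\cN)$ be the locally symmetric space for $\GL_2$ over $K$ of level $\cN\subseteq\cO_K$. The groups $H^i(Y_0(\cN),\Z)$ are finitely generated and vanish for large $i$. The cohomology carries commuting Hecke operators $T_\fp$, for $\fp\nmid\cN$, which are compatible with change of coefficients.

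\begin{defn}
A complex eigenform of level $\cN$ and degree $i$ is a homomorphism to $\C$ from the ring $\T^i(\cN)$ generated by the $T_\fp$, $\fp\nmid\cN$, acting on $H^i(Y_0(\cN),\C)$. A mod $l$ eigenform is a homomorphism to $\overline{\F}_l$ from the ring generated by the $T_\fp$, $\fp\nmid l\cN$, acting on $H^i(Y_0(\cN),\overline{\F}_l)$.
\end{defn}

A complex eigenform $\ff$ is \emph{trivial} if $\ff(T_\fp)=\N\fp+1$ for all $\fp\nmid\cN$. Two complex eigenforms are \emph{equivalent} if they agree on almost all $T_\fp$, and $\ff$ is \emph{new} if no form equivalent to it has level properly dividing $\cN$. Thus every $\ff$ is equivalent to a new form $\fg$ of level dividing $\cN$. If $\ff$ has integer eigenvalues then so does $\fg$, since by strong multiplicity one $\fg$ coincides with its Galois conjugates. This standard passage to a new form is also made in \cite[Section 7]{SS}.

Write $\chi_l$ for the mod $l$ cyclotomic character. The \emph{Serre conductor} of a mod $l$ representation is the prime-to-$l$ part of its Artin conductor.

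\begin{conj}[{\cite[Conjecture 2.1]{Tu}}]\label{conj:Serre}
Let $l$ be unramified in $K$. Suppose that $\rhobar:G_K\to\GL_2(\overline{\F}_l)$ is continuous, odd and irreducible, has determinant $\chi_l$ and Serre conductor $\cN$, and is finite flat at all primes above $l$. Then some mod $l$ eigenform $\theta$ of level $\cN$ satisfies $\theta(T_\fp)=\Tr\rhobar(\Frob_\fp)$ for all $\fp\nmid l\cN$.
\end{conj}

A \emph{fake elliptic curve} is an abelian surface $A/K$ for which $\End_K(A)\otimes\Q$ is an indefinite quaternion division algebra over $\Q$. We need two standard properties of such a surface \cite{Jo,Oh}.
\begin{itemize}
\item[(A1)] At a prime $\fp$ of good reduction, Frobenius has characteristic polynomial $(X^2-s_\fp X+\N\fp)^2$, where $s_\fp\in\Z$ and $|s_\fp|\le 2\sqrt{\N\fp}$.
\item[(A2)] $A$ has potentially good reduction everywhere. Hence inertia at a prime $\fp\nmid l$ acts on $A[l]$ through a group whose order is bounded independently of $l$.
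\end{itemize}

\begin{conj}[{\cite[Conjecture 2.2]{Tu}}]\label{conj:ES}
Let $\ff$ be a non-trivial new complex eigenform of level $\cN$ with eigenvalues in $\Z$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some elliptic curve $E/K$ of conductor $\cN$ satisfies $\#E(\F_\fp)=\N\fp+1-\ff(T_\fp)$ for all $\fp\nmid\cN$.
\item[(b)] $K$ is totally complex, and some fake elliptic curve $A/K$ of conductor $\cN^2$ satisfies $\#A(\F_\fp)=(\N\fp+1-\ff(T_\fp))^2$ for all $\fp\nmid\cN$.
\end{enumerate}
\end{conj}

The next lemma leads from the conclusion of the first conjecture to an eigenform with integer eigenvalues.

\begin{lem}\label{hecke}
Fix $\cN$ and $i$, and let $\cL$ be an infinite set of rational primes. For each $l\in\cL$, let $\theta_l$ be a mod $l$ eigenform of level $\cN$ and degree $i$. Suppose that for all $\fp\nmid l\cN$ the value $\theta_l(T_\fp)$ is the reduction of an integer $t_{\fp,l}$ with $|t_{\fp,l}|\le\N\fp+1$. Then there are a complex eigenform $\ff:\T^i(\cN)\to\Z$ and an infinite subset $\cL'\subseteq\cL$ such that
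\[
\ff(T_\fp)\equiv t_{\fp,l}\pmod l\qquad\text{for all } l\in\cL' \text{ and } \fp\nmid l\cN.
\]
In particular, for each fixed $\fp\nmid\cN$ we have $\ff(T_\fp)=t_{\fp,l}$ for all large $l\in\cL'$.
\end{lem}

\begin{proof}
Let $\Lambda$ be $H^i(Y_0(\cN),\Z)$ modulo torsion. The ring $\T=\T^i(\cN)\subseteq\End(\Lambda)$ is a finitely generated $\Z$-module, so it is generated as a ring by the $T_\fp$ with $\fp$ in a finite set $P$. Discard the finitely many $l$ that lie below a prime in $P$ or divide the order of the torsion in $H^*(Y_0(\cN),\Z)$. For the remaining $l$ we have $H^i(Y_0(\cN),\overline{\F}_l)=\Lambda\otimes\overline{\F}_l$, so $\theta_l$ defines a ring homomorphism $\T\to\overline{\F}_l$.

The tuple $(t_{\fp,l})_{\fp\in P}$ takes finitely many values, so it has a constant value $(t_\fp)_{\fp\in P}$ on an infinite set $\cL'$. Let $I\subseteq\T$ be the ideal generated by the $T_\fp-t_\fp$ with $\fp\in P$. Then $\T/I$ is a quotient of $\Z$. Every $\theta_l$ with $l\in\cL'$ factors through $\T/I$, so infinitely many primes divide the characteristic of this ring. Hence $\T/I=\Z$, and we take $\ff$ to be the quotient map. The last assertion holds because $\ff(T_\fp)-t_{\fp,l}$ is bounded and divisible by $l$.
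\end{proof}

\section{Properties of the Frey curve}

We first recall some local theory. For an elliptic curve $E/K$, let $\delta_\fp(E)$ be the valuation of its minimal discriminant at $\fp$. If $E$ is semistable at $\fp$, put
\[
t_\fp(E)=\begin{cases}
\N\fp+1-\#E(\F_\fp) & \text{for good reduction},\\
\N\fp+1 & \text{for split multiplicative reduction},\\
-(\N\fp+1) & \text{for non-split multiplicative reduction}.
\end{cases}
\]
In each case $|t_\fp(E)|\le\N\fp+1$. Let $l\ge5$ be unramified in $K$, and let $\rhobar=\rhobar_{E,l}:G_K\to\GL_2(\F_l)$ be the representation on $E[l]$. The following facts are standard; see \cite[\S\S1.11, 1.12, 5.6]{Se72}, \cite[\S\S2.9, 4.1]{Se87}, \cite[\S\S IV.10, V.5, V.6]{Si} and, for the last one, also \cite{Da}.

\begin{itemize}
\item[(E1)] We have $\det\rhobar=\chi_l$, so $\rhobar$ is odd. Its Serre conductor divides the conductor of $E$, in which all exponents are at most $2+6[K:\Q]$.
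\item[(E2)] If $E$ is semistable at $\fp$ and $l\mid\delta_\fp(E)$, then $\rhobar$ is unramified at $\fp$ when $\fp\nmid l$, and finite flat at $\fp$ when $\fp\mid l$. If $\rhobar$ is unramified at $\fp\nmid l$, then $E$ is semistable at $\fp$ and $\Tr\rhobar(\Frob_\fp)\equiv t_\fp(E)\pmod l$.
\item[(E3)] If $E$ has multiplicative reduction at $\fp\nmid l$ and $l\nmid\delta_\fp(E)$, then inertia at $\fp$ has image of order $l$. On the decomposition group, $\rhobar$ has semisimplification $\varepsilon\oplus\varepsilon\chi_l$ with $\varepsilon^2=1$.
\item[(E4)] If a character $\psi:G_K\to\F_l^\times$ is a composition factor of $\rhobar$, then $\psi^{12}$ is unramified at the primes not dividing $l$. If $E$ is semistable at $\fl\mid l$, then $\psi$ equals $1$ or $\chi_l$ on inertia at $\fl$.
\end{itemize}

Call a pair $(x,y)\in\cO_K^2$ \emph{admissible} if no prime outside $S$ divides the ideal $\fd=x\cO_K+y\cO_K$. Since $S\supseteq\cH_K$, every point of $\PP^1(K)$ is represented by an admissible pair. Given such a pair, choose $u,w\in\fd^{-1}$ with $xw-yu=1$, and write
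\[
F(xX+u,\,yX+w)=aX^3+bX^2+cX+d.
\]
Here $a=F(x,y)$, which is non-zero because $F$ is irreducible. All four coefficients are integral at the primes not dividing $\fd$. The substitution has determinant $1$, so
\begin{equation}\label{disc}
\Delta_F=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.
\end{equation}
Replacing $X$ by $X/a$ and multiplying by $a^2$ makes the cubic monic. We obtain the Frey curve
\begin{equation}\label{frey}
E_{x,y}:\ Y^2=X^3+bX^2+acX+a^2d,
\end{equation}
a model of discriminant $16a^2\Delta_F$. The choice of $u$ and $w$ will not matter. The map $(X,Y)\mapsto(xX+au:yX+aw)$ makes $E_{x,y}$ a double cover of $\PP^1$, branched at $(x:y)$ and at the three zeros of $F$.

\begin{prop}\label{local}
Let $(x,y)$ be admissible and let $E=E_{x,y}$.
\begin{enumerate}
\item[(i)] If $\fp\notin S$, then $E$ is semistable at $\fp$ and $\delta_\fp(E)=2v_\fp(F(x,y))$. In particular, if also $\fp\mid F(x,y)$, then $v_\fp(j(E))=-2v_\fp(F(x,y))$.
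\item[(ii)] If $\fp\notin S$, then $t_\fp(E)$ is even if and only if $F$ has a zero in $\PP^1(\F_\fp)$.
\item[(iii)] If $\fq\nmid 2F(x,y)$ and $v_\fq(\Delta_F)=1$, then $E$ has multiplicative reduction at $\fq$ and $\delta_\fq(E)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fp\notin S$, and note that $\N\fp+1$ is even. If $\fp\nmid a$, then \eqref{frey} has good reduction at $\fp$. The zeros of $F$ in $\PP^1(\F_\fp)$ correspond to the roots in $\F_\fp$ of the cubic in \eqref{frey}, that is, to the points of order $2$ in $E(\F_\fp)$. Such a point exists exactly when $\#E(\F_\fp)$ is even. This gives (i) and (ii) in this case.

If $\fp\mid a$, then $\fp\nmid b$ by \eqref{disc}. So \eqref{frey} reduces to the nodal curve $Y^2=X^2(X+b)$, the model is minimal, and the reduction is multiplicative. Here $t_\fp(E)$ is even and $(x:y)$ reduces to a zero of $F$. Thus (i) and (ii) hold again.

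In (iii) we have $\fq\nmid\fd$, so \eqref{frey} is integral at $\fq$ and its discriminant has valuation $1$. If the cubic had a triple root modulo $\fq$, a translation would put its three lower coefficients in $\fq$, and hence its discriminant in $\fq^2$. So the reduction is nodal.
\end{proof}

\section{An application of Chebotarev's theorem}

The Galois group of an irreducible cubic contains a $3$-cycle, and the primes of residue degree greater than one have density zero. Chebotarev's theorem therefore gives the following.
\begin{itemize}
\item[(C)] If a cubic is irreducible over a number field $L$, then there are infinitely many primes of $L$, of residue degree one, modulo which it has no root.
\end{itemize}
From this we deduce a converse to Proposition \ref{local}(ii).

\begin{prop}\label{converse}
Let $E/K$ be an elliptic curve with good reduction outside $S$. Suppose that, for almost all $\fp$, the integer $t_\fp(E)$ is even if and only if $F$ has a zero in $\PP^1(\F_\fp)$. Then \eqref{TM} has a solution.
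\end{prop}

\begin{proof}
Write $E$ as $Y^2=g(X)$ with $g$ a cubic. The hypothesis says that, for almost all $\fp$, the cubic $g$ has a root modulo $\fp$ if and only if $F(X,1)$ does. By (C) applied to $F(X,1)$, it follows that $g$ has no root in $K$, so $g$ is irreducible over $K$.

Let $\xi$ be a root of $F(X,1)$ and let $M=K(\xi)$. If $\mP$ is a prime of $M$ of degree one lying above $\fp$, then $\F_\mP=\F_\fp$. For almost all such $\mP$, the reduction of $\xi$ is a root of $F(X,1)$ in this field, and so $g$ also has a root there. By (C), $g$ is reducible over $M$. It therefore has a root $\eta\in M$.

The four elements $1,\eta,\xi,\xi\eta$ of the cubic extension $M$ are linearly dependent over $K$, say
\[
\xi\,(y\eta+s)=x\eta+r,\qquad x,y,r,s\in K\text{ not all zero}.
\]
Since $\eta\notin K$ we have $y\eta+s\ne0$, and since $\xi\notin K$ we then have $xs-yr\neq0$. After scaling the relation we may assume that $(x,y)$ is admissible.

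The automorphism $X\mapsto(xX+r)/(yX+s)$ of $\PP^1$ is defined over $K$ and sends $\eta$ to $\xi$. Hence it sends the three roots of $g$ to the three zeros of $F$. It also sends $\infty$ to $(x:y)$. So $E$ and $E_{x,y}$ are double covers of $\PP^1$ branched at the same four points, and $j(E_{x,y})=j(E)$. This number is integral outside $S$. By Proposition \ref{local}(i), no prime outside $S$ divides $F(x,y)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:main}

Suppose that the theorem is false. Then for each $l$ in an infinite set $\cL$ of primes there is a solution $(x_l,y_l,z_l)$ of \eqref{SE} with $\fq\nmid z_l$. A prime dividing $x_l$ and $y_l$ divides $z_l$, so $(x_l,y_l)$ is admissible. Put $E_l=E_{x_l,y_l}$ and $\rhobar_l=\rhobar_{E_l,l}$.

Using (C), fix a prime $\fr\notin S$ such that $F$ has no zero in $\PP^1(\F_\fr)$. Then $\fr\nmid F(x_l,y_l)$, so every $E_l$ has good reduction at $\fr$. We may assume that each $l\in\cL$ is at least $5$, is unramified in $K$, and is coprime to the primes in $S\cup\{\fr\}$. By Proposition \ref{local}, the curve $E_l$ is semistable above $l$, and (E3) applies to it at $\fq$.

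\begin{lem}\label{irred}
The representation $\rhobar_l$ is absolutely irreducible for almost all $l\in\cL$.
\end{lem}

\begin{proof}
Suppose that $\rhobar_l$ stabilizes a line over $\overline{\F}_l$. By (E3) its image contains an element of order $l$. Such an element has only one eigenline, and that line is defined over $\F_l$. So the composition factors of $\rhobar_l$ are characters $\psi$ and $\chi_l\psi^{-1}$ with values in $\F_l^\times$.

Fix a prime $\lambda$ of $\overline{\Q}$ above $l$, and let $\Phi$ be the set of embeddings $\sigma:K\to\overline{\Q}$ such that $\psi$ is ramified at $\sigma^{-1}(\lambda)$. View $\psi^{12}$ as a character of the id\`ele class group. It is trivial at the infinite places. By (E4) it is unramified away from $l$, and on the units of $K_\fl$, for $\fl\mid l$, it is $\norm_{K_\fl/\Q_l}^{-12}$ modulo $l$ if $\psi$ is ramified at $\fl$ and trivial otherwise. Since it kills principal id\`eles, every $\alpha\in\cO_K$ coprime to $l$ satisfies
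\begin{equation}\label{recip}
\prod_{\fp\mid\alpha}\psi^{12}(\Frob_\fp)^{v_\fp(\alpha)}\equiv\prod_{\sigma\in\Phi}\sigma(\alpha)^{12}\pmod\lambda.
\end{equation}
By (E3), we may label the two characters so that $\psi^{12}(\Frob_\fq)=1$.

\emph{Case 1: $\Phi$ is empty.} Take $\alpha$ to be a generator of $\fr^h$. By \eqref{recip}, $\rhobar_l(\Frob_\fr)^{12h}$ has $1$ as an eigenvalue. So the reduction of $E_l$ at $\fr$ has a point of order $l$ over the field with $(\N\fr)^{12h}$ elements. Hence $l\le 2(\N\fr)^{12h}+1$.

\emph{Case 2: $\Phi$ is not empty.} Take $\alpha$ to be a fixed generator of $\fq^h$. By \eqref{recip}, $\lambda$ divides $\prod_{\sigma\in\Phi}\sigma(\alpha)^{12}-1$. This algebraic integer is non-zero, because $\alpha$ is not a unit. There are only finitely many possible sets $\Phi$, so $l$ is bounded in this case too.
\end{proof}

We now remove the exceptions to Lemma \ref{irred} from $\cL$ and apply the conjectures. At every $\fp\notin S$, the curve $E_l$ is semistable with $\delta_\fp(E_l)=2l\,v_\fp(z_l)$. By (E1) and (E2), the representation $\rhobar_l$ satisfies the hypotheses of Conjecture \ref{conj:Serre}, and its Serre conductor lies in a fixed finite set of ideals supported on $S$. Let $\theta_l$ be the resulting mod $l$ eigenform. Passing to an infinite subset of $\cL$, we may assume that its level $\cN$ and its degree do not depend on $l$.

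By (E2), Lemma \ref{hecke} applies with $t_{\fp,l}=t_\fp(E_l)$. After shrinking $\cL$ again, we obtain a complex eigenform $\ff$ of level $\cN$, with integer eigenvalues, such that
\begin{equation}\label{cong}
\ff(T_\fp)\equiv\Tr\rhobar_l(\Frob_\fp)\pmod l\qquad(l\in\cL,\ \fp\nmid l\cN).
\end{equation}
Moreover, for each $\fp\notin S$ we have $\ff(T_\fp)=t_\fp(E_l)$ for all large $l\in\cL$. Therefore $|\ff(T_\fp)|\le\N\fp+1$, and Proposition \ref{local}(ii) gives
\begin{equation}\label{parity}
\ff(T_\fp)\text{ is even}\iff F\text{ has a zero in }\PP^1(\F_\fp)\qquad(\fp\notin S).
\end{equation}

Let $\fg$ be a new form equivalent to $\ff$, of level dividing $\cN$. By \eqref{parity} and (C), $\fg(T_\fp)$ is odd for infinitely many $\fp$, so $\fg$ is non-trivial. Thus Conjecture \ref{conj:ES} applies to $\fg$.

Suppose that it gives a fake elliptic curve $A$. In the notation of (A1), for almost all $\fp$ we have
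\[
(\N\fp+1-s_\fp)^2=\#A(\F_\fp)=(\N\fp+1-\ff(T_\fp))^2.
\]
Both numbers being squared are non-negative, so $s_\fp=\ff(T_\fp)$. By \eqref{cong} and the theorems of Chebotarev and Brauer--Nesbitt, the semisimplification of $A[l]$ is $\rhobar_l\oplus\rhobar_l$ for every $l\in\cL$. By (E3), inertia at $\fq$ then acts on $A[l]$ through a group of order at least $l$. For large $l$ this contradicts (A2).

So the conjecture gives an elliptic curve $E/K$, with good reduction outside $S$, such that $t_\fp(E)=\ff(T_\fp)$ for almost all $\fp$. By \eqref{parity} and Proposition \ref{converse}, equation \eqref{TM} has a solution. This contradiction proves Theorem \ref{main}. \qed

\medskip

\noindent\textbf{Remark.} It would be enough to assume Conjecture \ref{conj:ES} for cuspidal forms. A non-cuspidal system of eigenvalues is a sum of two algebraic Hecke characters \cite{Ha}, and for $\fg$ this is ruled out by \eqref{cong} and Lemma \ref{irred}.

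\section{Totally real fields and the proof of Theorem \ref{real}}

When $K$ is totally real, two known theorems take the place of Conjecture \ref{conj:Serre}.
\begin{itemize}
\item[(M)] \cite[Theorem 5]{FLS}. Only finitely many $j$-invariants belong to non-modular elliptic curves over $K$.
\item[(L)] \cite[Theorem 7]{FS}, after Fujiwara, Jarvis and Rajaei. Let $l\ge5$ be unramified in $K$, and let $E/K$ be modular with $\rhobar_{E,l}$ irreducible. Suppose that at each $\fl\mid l$ the curve is semistable and $l\mid\delta_\fl(E)$. Let $\cN$ be obtained from the conductor of $E$ by removing the multiplicative primes $\fp$ with $l\mid\delta_\fp(E)$. Then there is a Hilbert newform $\ff$ of parallel weight $2$ and level $\cN$ such that, modulo some prime above $l$, we have $\ff(T_\fp)\equiv\Tr\rhobar_{E,l}(\Frob_\fp)$ for all $\fp\nmid l\cN$.
\end{itemize}

Suppose that Theorem \ref{real} is false. Define $\cL$, $E_l$, $\rhobar_l$ and $\fr$ as in Section \ref{sec:main}, omitting all mention of $\fq$.

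We first show that $\rhobar_l$ is irreducible for large $l$. If it is reducible, define $\psi$ and $\Phi$ as in Lemma \ref{irred}. Neither \eqref{recip} nor Case 1 involves $\fq$. So $l$ is bounded if $\Phi$ is empty and, on exchanging $\psi$ with $\chi_l\psi^{-1}$, also if $\Phi$ contains every embedding. For any other $\Phi$, since $K$ is totally real, Dirichlet's unit theorem gives a unit $\alpha$, depending only on $\Phi$, with $\prod_{\sigma\in\Phi}|\sigma(\alpha)|\ne1$. For this $\alpha$ the left side of \eqref{recip} is $1$, and $l$ is bounded as in Case 2.

Next, as \eqref{TM} is insoluble, some prime $\fp\notin S$ divides $z_l$. Then $v_\fp(j(E_l))\le-2l$ by Proposition \ref{local}(i). Hence $j(E_l)$ lies outside any given finite set for large $l$, and $E_l$ is modular by (M).

Now (L) applies to $E_l$ for large $l$. The level is supported on $S$ and has bounded exponents, so only finitely many newforms can arise. After shrinking $\cL$, a single newform $\ff$, of level $\cN$, serves for all $l\in\cL$. Fix $\fp\nmid\cN$. For large $l$, the algebraic integer $\ff(T_\fp)-t_\fp(E_l)$ lies in a fixed finite set and is divisible by a prime above $l$, so it vanishes once $l$ is large enough. Thus $\ff$ has integer eigenvalues and satisfies \eqref{parity}.

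Regarded as a complex eigenform of degree $[K:\Q]$, the form $\ff$ is new and non-trivial. Since $K$ has a real place, Conjecture \ref{conj:ES} gives an elliptic curve, and this curve satisfies the hypotheses of Proposition \ref{converse}. So \eqref{TM} has a solution, which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BD} M. A. Bennett and S. R. Dahmen, \emph{Klein forms and the generalized superelliptic equation}, Ann. of Math. (2) \textbf{177} (2013), 171--239.

\bibitem{Ch} G. V. Chudnovsky, \emph{Cubic Thue equations $F(x,y)=1$: at most five solutions for large discriminant and at most eight with one exception}, arXiv:2612.29186.

\bibitem{Da} A. David, \emph{Caract\`ere d'isog\'enie et crit\`eres d'irr\'eductibilit\'e}, arXiv:1103.3892.

\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. \textbf{201} (2015), 159--206.

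\bibitem{FS} N. Freitas and S. Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

\bibitem{FSirr} N. Freitas and S. Siksek, \emph{Criteria for irreducibility of mod $p$ representations of Frey curves}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 67--76.

\bibitem{Ha} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{H10} \emph{Hilbert's tenth problem over number fields}, preprint, arXiv:2612.08971.

\bibitem{Jo} B. W. Jordan, \emph{Points on Shimura curves rational over number fields}, J. Reine Angew. Math. \textbf{371} (1986), 92--114.

\bibitem{Mo} F. Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

\bibitem{Oh} M. Ohta, \emph{On $l$-adic representations of Galois groups obtained from certain two-dimensional abelian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{21} (1974), 299--308.

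\bibitem{Ri} K. A. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, arXiv:alg-geom/9208002.

\bibitem{RS} K. Rubin and A. Silverberg, \emph{Mod $2$ representations of elliptic curves}, Proc. Amer. Math. Soc. \textbf{129} (2001), 53--57.

\bibitem{SS} M. H. \c Seng\"un and S. Siksek, \emph{On the asymptotic Fermat's Last Theorem over number fields}, Comment. Math. Helv. \textbf{93} (2018); arXiv:1609.04458.

\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Se87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem{Si} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{Tu} G. C. \c Turca\c s, \emph{Irreducible binary cubics and the generalized superelliptic equation over number fields}, arXiv:1808.04726.

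\end{thebibliography}

\end{document}
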